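\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\M}{{\mathbf M}}
\newcommand{\cD}{{\mathscr D}}
\newcommand{\cZ}{{\mathscr Z}}
\newcommand{\T}{{\mathrm T}}
\newcommand{\CT}{{\mathscr C}_\T}
\newcommand{\bT}{\partial_\T}
\newcommand{\cs}{{\mathrm c}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\Zi}{\bZ^\infty_{n,\loc}}
\newcommand{\B}[2]{B_{#1}(#2)}
\newcommand{\bb}[1]{\llbracket #1\rrbracket}
\newcommand{\on}{\mathbin{\llcorner}}
\newcommand{\eps}{\epsilon}
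\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\Sig}{\Sigma}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\asrk}{asrk}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Tits cycles and quasi-isometries via blow-downs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleiner and Lang proved that a quasi-isometry between proper $\CAT(0)$
spaces of asymptotic rank $n\ge2$ induces an isomorphism between the groups
of integral $(n-1)$-cycles in their Tits boundaries. We give a short proof,
valid like theirs for quasi-isometric embeddings and for spaces with a
convex bicombing. Using the retraction of an asymptotic cone onto the Tits
cone, we show that every $n$-cycle of $r^n$ volume growth blows down to a
cycle in the Tits cone. The isomorphism is then the push-forward under the
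induced bi-Lipschitz map of asymptotic cones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Quasi-isometric $\CAT(0)$ spaces may have non-homeomorphic visual
boundaries~\cite{CroK}. In their paper on higher rank
hyperbolicity~\cite{KleL}, Kleiner and Lang showed that the top-dimensional
cycles in the Tits boundary are nevertheless quasi-isometry invariants.
This is Theorem~\ref{intro-qi} below. Our purpose is to give a simpler
proof of it, and of the correspondence between cycles in the space and
cycles at infinity on which its statement rests.

The Tits cone $\CT X$ is a subspace of every asymptotic cone $X_\om$ with
fixed base point, and a quasi-isometric embedding $f\colon X\to\bar X$
induces a bi-Lipschitz embedding $f_\om\colon X_\om\to\bar X_\om$. There is
no reason for $f_\om$ to map $\CT X$ into $\CT\bar X$. We show that it does
map $n$-cycles in $\CT X$ to $n$-cycles in $\CT\bar X$. Since push-forward
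by a bi-Lipschitz embedding is additive, injective and functorial, the
theorem follows.

\subsection{Setup}
Let $X$ be a proper metric space. We write $\B pr$ for the open ball; none
of the asymptotic notions below changes if closed balls are used.
The \emph{asymptotic rank} $\asrk(X)$ is the supremum of all $k$ such that
the unit ball of a $k$-dimensional normed space is a Gromov--Hausdorff
limit of rescaled subsets $(Y_i,d/r_i)$ of $X$ with $r_i\to\infty$.

Except in Theorem~\ref{intro-slim}, $X$ carries a \emph{convex bicombing}
$\sigma$. This is a choice of a constant speed geodesic
$\sigma_{xy}\colon[0,1]\to X$ from $x$ to $y$ for all $x,y\in X$, such that
the distance between any two of them is a convex function of the parameter,
and such that the choice is compatible with reversal and with passing to
subsegments. Every $\CAT(0)$ space has one. We put
$h_p(\lam,x)=h_{p,\lam}(x):=\sigma_{px}(\lam)$. The Tits cone $\CT X$, its
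vertex $o$, its unit sphere $\bT X$, and the map $\can_p\colon\CT X\to X$
are recalled in Section~\ref{subsect:tits}.

We denote by $\bI_{k,\loc}(X)$ the group of locally integral currents, by
$\bI_{k,\cs}(X)$ the subgroup of those with compact support, and by
$\bZ_{k,\loc}(X)$, $\bZ_{k,\cs}(X)$ the cycle groups. Let $\Zi(X)$ consist
of all $S\in\bZ_{n,\loc}(X)$ with $\|S\|(\B pr)=O(r^n)$ as $r\to\infty$.
For $S,S'\in\Zi(X)$ we write $S\sim S'$ if there are
$V_r\in\bI_{n+1,\cs}(X)$ such that
\[
\spt(S-S'-\d V_r)\cap\B pr=\emptyset
\quad\text{and}\quad \M(V_r)=o(r^{n+1})\quad(r\to\infty).
\]
This is the relation $F_\infty(S-S')=0$ of~\cite{KleL}. It does not depend
on $p$. The classes $[S]$ form a group $\cZ X$.

A cycle $S$ is \emph{conical} with respect to $p$ if $h_{p,\lam\#}S=S$ for
all $\lam\in(0,1)$. Its \emph{limit set} $\Lambda(S)$ is the set of
accumulation points of $\spt(S)$ in the visual boundary. It is
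\emph{quasi-minimizing} if there are $Q,a$ such that, for all $x\in\spt(S)$
and almost all $r>a$, every filling of $\d(S\on\B xr)$ has mass at least
$\|S\|(\B xr)/Q$.

\subsection{Results}
The first two statements are Theorems~1.4 and~1.8 of~\cite{KleL}, in the
generality in which they are proved there.

\begin{theorem}[Tits boundary]\label{intro-tits}
Let $X$ be a proper metric space with a convex bicombing and with
$\asrk(X)=n\ge2$, and let $S\in\Zi(X)$.
\begin{enumerate}
\item For each $p\in X$, exactly one member $S_{p,0}$ of $[S]$ is conical
with respect to $p$. Exactly one $\Sig_S\in\bZ_{n,\loc}(\CT X)$ satisfies
$\can_{p\#}\Sig_S=S_{p,0}$ for all $p$, and it is invariant under the
dilations of $\CT X$.
\item The formula $\bT S:=\d(\Sig_S\on\B o1)$ defines an isomorphism
\[
\bT\colon\cZ X\to\bZ_{n-1,\cs}(\bT X).
\]
\item For each $p$ we have $\spt(\bT S)=\Lambda(S_{p,0})\subset\Lambda(S)$,
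with equality if $S$ is quasi-minimizing.
\end{enumerate}
\end{theorem}

\begin{theorem}[mapping Tits cycles]\label{intro-qi}
Let $X,\bar X$ be proper metric spaces with convex bicombings, both of
asymptotic rank $n\ge2$, and let $f\colon X\to\bar X$ be a quasi-isometric
embedding. There is exactly one monomorphism
\[
f_\T\colon\bZ_{n-1,\cs}(\bT X)\to\bZ_{n-1,\cs}(\bT\bar X)
\]
such that $f_\T(\bT S)=\bT(g_\#S)$ for every $S\in\Zi(X)$ and every
Lipschitz map $g\colon X\to\bar X$ at bounded distance from $f$ on
$\spt(S)$. It is an isomorphism when $f$ is a quasi-isometry.
\end{theorem}

Our description of $f_\T$ also gives Theorem~1.9 of~\cite{KleL} without
further work; see Corollary~\ref{cor:lim-sets}. In the last section, which
the results above do not depend on, we shorten the proof of Theorem~1.1
of~\cite{KleL}. Here the bicombing is replaced by the coning inequalities
(CI$_n$) of Section~\ref{subsect:fillings}.

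\begin{theorem}[slim simplices]\label{intro-slim}
Let $X$ be a proper metric space with {\rm(CI$_n$)} and $\asrk(X)\le n$,
where $n\ge1$. For all $L,a$ there is a constant $D_0$ with the following
property. If $\Delta$ is a Euclidean $(n+1)$-simplex and
$f\colon\d\Delta\to X$ is an $(L,a)$-quasi-isometric embedding on each
facet, then the image of any facet lies within distance $D_0$ of the union
of the images of the others.
\end{theorem}

\subsection{Comparison with earlier work}
We refer to~\cite{KleL} by the numbering of the arXiv version. There, the
conical representative is lifted to $\CT X$ (Theorem~9.3) once its limit set
is known to be Tits compact (Proposition~8.7). That fact comes from
asymptotic conicality (Theorem~8.6), which comes from the visibility
property (Theorem~8.1) and is applied to a solution of the asymptotic
Plateau problem. The map $f_\T$ then needs the quasi-isometry invariance of
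quasi-minimizers (Proposition~10.3) and two lemmas on mapping fillings and
on interpolating Lipschitz maps (Lemmas~10.4 and~10.5).

None of these steps occurs here, and we do not reprove them. The lift is
the image of a blow-down under a $1$-Lipschitz retraction $X_\om\to\CT X$,
and the properties of $f_\T$ are read off from $f_\om$.

We assume no result of~\cite{KleL}. Besides the calculus of metric
currents, we use Wenger's isoperimetric inequalities and his description of
the asymptotic rank, and the Lipschitz extension theorem of Lang and
Schlichenmaier. These are inputs to~\cite{KleL} as well. The only addition
is Gromov's embedding theorem for uniformly compact families.

Several ideas are borrowed. Proposition~\ref{prop:thin} is a compactly
supported form of the induction on scales in~\cite[Proposition~4.5]{KleL}.
We run it on one minimizing filling, as Goldhirsch and Lang~\cite{GolL} do
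for the filling radius. The vanishing of $(n+1)$-currents in $\CT X$, the
use of doubling nets to approximate $f$, and the chain map in
Section~\ref{sect:slim} also come from~\cite{KleL}. The embedding
$\CT X\subset X_\om$ is due to Leeb; see~\cite[Lemma~10.6]{Kle}. For proper
cocompact $\CAT(0)$ spaces, Kent and Ricks~\cite{KenR} studied the
projection from $X_\om$ to $\CT X$ and used it to obtain maps between Tits
boundaries from quasi-isometries. Limits of currents are placed in
ultralimits in~\cite[Proposition~2.2]{Wen3}.

The paper~\cite{GolL} simplifies the proof of the sub-Euclidean
inequality and revisits the Morse Lemma and slim simplices, but not the
Tits boundary. Huang, Kleiner and Stadler~\cite{HuaKS} prove uniqueness of
tangent cones at infinity for Morse quasiflats by a different induction on
scales. Isleifsson~\cite{Isl} solves the asymptotic Plateau problem for Tits
cycles that are isolated in asymptotic cones, quoting the lifting theorem
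of~\cite{KleL}. Linear filling inequalities at the asymptotic rank are now
known for $\CAT(0)$ spaces of finite asymptotic Nagata
dimension~\cite{Pet}, but they fail in the present generality~\cite{Sta}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Currents}
Our references are~\cite{AmbK,Lan}. A $k$-current in a proper space $X$ is a
functional on the set $\cD^k(X)$ of tuples $\pi=(\pi_0,\dots,\pi_k)$ of
Lipschitz functions with $\spt(\pi_0)$ bounded. The value $S(\pi)$ depends
only on the restriction of $\pi$ to $\spt(S)$. A current in a non-proper
space means, as in~\cite{KleL}, a current in a proper subspace. If $V$ is a
$(k+1)$-current and $U\supset\spt(\pi_0)$ is open, then
\begin{equation}\label{eq:stokes}
|\d V(\pi)|\le\Lip(\pi_0)\cdots\Lip(\pi_k)\,\|V\|(U).
\end{equation}
If $S\in\bI_{k,\cs}(X)$ and the entries of $\pi,\pi'$ are $c$-Lipschitz and
bounded by $c$ on $\spt(S)$, then by~\cite[Proposition~5.1]{AmbK},
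\begin{equation}\label{eq:cont}
|S(\pi)-S(\pi')|\le C(k,c)\bigl(\M(S)+\M(\d S)\bigr)
\max_j\sup_{\spt(S)}|\pi_j-\pi'_j|.
\end{equation}

Let $S\in\bI_{k,\loc}(X)$ and $q\in X$. For almost every $s>0$, the
restriction of $S$ to $B=\B qs$ is integral. The \emph{slice}
$\d(S\on B)-(\d S)\on B$ is then supported in the sphere of radius $s$ about
$q$, and has mass at most $\frac{d}{ds}\|S\|(\B qs)$. So its mass is at most
$\|S\|(\B q{2r})/r$ for a set of $s\in(r,2r)$ of positive measure. In
particular, for $S\in\Zi(X)$ and $p\in X$ there are a constant $C$ and radii
$r_i\to\infty$ such that
\begin{equation}\label{eq:radii}
S_i:=S\on\B p{r_i}\in\bI_{n,\cs}(X),\quad
\M(S_i)\le Cr_i^n,\quad \M(\d S_i)\le Cr_i^{n-1}.
\end{equation}

A sequence $(S_i)$ in $\bI_{k,\loc}(X)$ with $\|S_i\|+\|\d S_i\|$ uniformly
bounded on each ball has a subsequence converging weakly to some
$S\in\bI_{k,\loc}(X)$ \cite[Theorem~8.10]{Lan}. Under weak convergence the
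mass of open sets is lower semicontinuous. Hence each point of $\spt(S)$ is
a limit of points of the sets $\spt(S_i)$.

For $R\in\bZ_{k,\cs}(X)$ and a Lipschitz map $H$ on $[s,t]\times\spt(R)$,
the integral current $H_\#(\bb{s,t}\times R)$ has boundary
$H(t,\cdot)_\#R-H(s,\cdot)_\#R$. If $X$ has a convex bicombing and
$\spt(R)\subset\B qr$, then the cone $h_{q\#}(\bb{0,1}\times R)$ has boundary
$R$ and mass at most $(k+1)r\,\M(R)$ \cite[Section~2.3]{Wen1}. For $k=0$,
cycles are required to have coefficient sum zero.

\subsection{Fillings}\label{subsect:fillings}
A \emph{filling} of $R\in\bZ_{k,\cs}(X)$ is an element of $\bI_{k+1,\cs}(X)$
with boundary $R$. Condition (CI$_n$) says that there is a constant $c$ such
that, for $k=0,\dots,n$, each $R\in\bZ_{k,\cs}(X)$ supported in an $r$-ball
has a filling of mass at most $cr\,\M(R)$. Spaces with a convex bicombing
satisfy it for all $n$.

\begin{theorem}[Wenger's inequalities]\label{thm:wenger}
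Let $X$ be proper and satisfy {\rm(CI$_n$)}, where $n\ge1$.
\begin{enumerate}
\item There is a constant $\gamma$ such that each $Z\in\bZ_{n,\cs}(X)$ has a
filling of mass at most $\gamma\,\M(Z)^{(n+1)/n}$.
\item If $\asrk(X)\le n$, then for all $C,\eps>0$ there is an $r_0$ such
that, for $r\ge r_0$, each $Z\in\bZ_{n,\cs}(X)$ with $\M(Z)\le Cr^n$ has a
filling of mass at most $\eps r^{n+1}$.
\end{enumerate}
\end{theorem}

Part~(1) is \cite[Theorem~1.2]{Wen1} and part~(2) is
\cite[Theorem~1.2]{Wen2}. For compact supports see also
\cite[Theorem~1.1]{GolL}. We recall a standard consequence of~(1).

\begin{lemma}[density]\label{lem:density}
Let $X$ be proper and satisfy {\rm(CI$_{k-1}$)}, and let $Q\ge1$. There is a
$\theta>0$ with the following property. Let $T\in\bI_{k,\loc}(X)$,
$x\in\spt(T)$, and $\B xr\cap\spt(\d T)=\emptyset$. Suppose that for almost
all $s\in(r/2,r)$, every filling of $\d(T\on\B xs)$ has mass at least
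$\|T\|(\B xs)/Q$. Then $\|T\|(\B xr)\ge\theta r^k$.
\end{lemma}

\begin{proof}
The function $\mu(s):=\|T\|(\B xs)$ is positive and non-decreasing. If
$k\ge2$, then $\mu\le Q\gamma(\mu')^{k/(k-1)}$ almost everywhere on
$(r/2,r)$, which bounds $(\mu^{1/k})'$ from below. If $k=1$, the slices are
non-zero, so $\mu'\ge1$. Now integrate.
\end{proof}

We call $T\in\bI_{k,\cs}(X)$ \emph{minimizing} if it has least mass among
the fillings of $\d T$. Every integral restriction of $T$ is then
minimizing. Under (CI$_{k-1}$), each $R\in\bZ_{k-1,\cs}(X)$ has a minimizing
filling. Indeed, compactness gives a $T\in\bI_{k,\loc}(X)$ of least mass
with $\d T=R$, and by the lemma $\spt(T)$ lies within distance
$(\M(T)/\theta)^{1/k}$ of $\spt(R)$.

\subsection{The Tits cone}\label{subsect:tits}
Let $X$ be proper with a convex bicombing $\sigma$. The map $h_{p,\lam}$ is
$\lam$-Lipschitz, it multiplies distances from $p$ by $\lam$, and
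$h_{p,\lam}\circ h_{p,\mu}=h_{p,\lam\mu}$. A \emph{$\sigma$-ray} from $p$ is
a map $\xi\colon\R_+\to X$ with $\xi(\lam t)=h_{p,\lam}(\xi(t))$ for all
$t\ge0$ and $\lam\in[0,1]$. The \emph{Tits cone} $\CT X$ is the set of
$\sigma$-rays modulo bounded distance, with the metric
\[
d_\T([\xi],[\eta]):=\lim_{t\to\infty}d(\xi(t),\eta(t))/t.
\]
The constant rays form the vertex $o$. Rescaling the parameter gives the
dilations $\delta_t(v)=tv$, which multiply distances by $t$. Each class $v$
contains a unique ray from $p$ \cite[Section~5]{DesL}, written
$t\mapsto\can_p(tv)$. By convexity, $d(\can_p(tu),\can_p(tv))/t$ increases to
$d_\T(u,v)$. Thus $\can_p$ is $1$-Lipschitz, and
$d(p,\can_p(v))=d_\T(o,v)$.

The visual boundary is the unit sphere $\bT X$ with a coarser topology. A
divergent sequence $(x_i)$ in $X$ converges to $v$ if and only if the unit
speed $\sigma$-geodesics from $p$ to $x_i$ converge pointwise to
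$t\mapsto\can_p(tv)$. By convexity, the limit is unchanged if each $x_i$ is
moved by a distance $o(d(p,x_i))$.

Let $n\ge2$, $H(t,v):=tv$, and $R\in\bZ_{n-1,\cs}(\bT X)$. The currents
$H_\#(\bb{0,s}\times R)$ are the restrictions to $\B os$ of a single cycle
$C(R)\in\bZ_{n,\loc}(\CT X)$. It is invariant under dilations and satisfies
$\d(C(R)\on\B os)=\delta_{s\#}R$. For $R\ne0$ its support is therefore
$\R_+\spt(R)$.

\begin{lemma}[cycles in the Tits cone]\label{lem:tits}
If $\asrk(X)=n\ge2$, then an element of $\bI_{n,\cs}(\CT X)$ is determined by
its boundary, and $R\mapsto C(R)$ is an isomorphism from
$\bZ_{n-1,\cs}(\bT X)$ onto $\bZ_{n,\loc}(\CT X)$.
\end{lemma}

\begin{proof}
By Dini's theorem, a compact set $K\subset\CT X$ is the Gromov--Hausdorff
limit of $(\can_p(tK),d/t)$. As $\asrk(X)=n$, such a limit contains no
bi-Lipschitz image of a compact subset of $\R^{n+1}$ of positive measure
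\cite[Section~3]{Wen2}. Integral $(n+1)$-currents are carried by countably
many such images \cite[Theorem~4.5]{AmbK}, so $\bI_{n+1,\cs}(\CT X)=0$. Any
$Z\in\bZ_{n,\cs}(\CT X)$ bounds $H_\#(\bb{0,1}\times Z)$ and hence vanishes.
This proves the first claim.

Let $\Sig\in\bZ_{n,\loc}(\CT X)$. For almost every $s>1$ we have
$\d(\Sig\on\B os)=\delta_{s\#}R$ for some $R\in\bZ_{n-1,\cs}(\bT X)$, and so
$\Sig\on\B os=C(R)\on\B os$. Then $R=\d(\Sig\on\B o1)$ is independent of $s$,
and $\Sig=C(R)$.
\end{proof}

\section{Thin fillings}

The following proposition contains the only induction on scales in the
paper.

\begin{proposition}[thin fillings]\label{prop:thin}
Let $X$ be proper with {\rm(CI$_n$)} and $\asrk(X)\le n$, where $n\ge1$. For
all $C>0$ and $\eps\in(0,1]$ there is an $r_0\ge1$ with the following
property. Let $S,T\in\bI_{n,\cs}(X)$ have the same boundary, where $T$ is
minimizing and $\|S\|(\B qr)\le Cr^n$ for some $q$ and all $r\ge1$. Let $V$
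be a minimizing filling of $S-T$, and put $C':=2^n(C+2)$. Then
\[
\|V\|(\B qr)\le\eps r^{n+1}\quad\text{and}\quad\|T\|(\B qr)\le C'r^n
\qquad\text{for all }r\ge r_0.
\]
\end{proposition}

\begin{proof}
Let $r_0\ge1$ be given by Theorem~\ref{thm:wenger}(2) for $2C'$ and $\eps$.
The first inequality holds for all large $r$ because $\M(V)<\infty$. It thus
suffices to deduce both inequalities at a radius $r\ge r_0$ from the first
one at $2r$.

Choose $B=\B qs$ with $r<s<2r$ such that the restrictions of $S,T,V$ to $B$
are integral and the slice $W=\d(V\on B)-(S-T)\on B$ has mass at most
$2^{n+1}r^n$. The currents $T\on B$ and $S\on B+W$ have the same boundary,
so
\[
\M(T\on B)\le\M(S\on B+W)\le C'r^n.
\]
Their difference $\d(V\on B)$ has mass at most $2C'r^n$. Since $V\on B$ is
minimizing, $\M(V\on B)\le\eps r^{n+1}$.
\end{proof}

\section{Conical and doubling representatives}

In this and the next two sections, $X$ is proper, has a convex bicombing,
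and $\asrk(X)=n\ge2$. We produce two representatives of a class at once, by
comparing one minimizing filling with the cones from different points.

\begin{proposition}[two representatives]\label{prop:repr}
Let $S\in\Zi(X)$ and $p\in X$. Then $[S]$ contains a cycle $S_0$ that is
conical with respect to $p$. It also contains a cycle $T$ such that, for
some constant $C_1$, all $q\in X$, $r\ge1$ and $0<s\le r$,
\begin{equation}\label{eq:packing}
|N|\le C_1(r/s)^n\quad
\text{for every $s$-separated set }N\subset\spt(T)\cap\B qr.
\end{equation}
\end{proposition}

\begin{proof}
Take $C,r_i,S_i$ as in~\eqref{eq:radii}, with $C$ so large that
$\|S\|(\B pr)\le Cr^n$ for all $r\ge1$. Let $T_i$ be a minimizing filling of
$R_i:=\d S_i$. For $q\in\B p{r_i/2}$, the cone
$K_{q,i}:=h_{q\#}(\bb{0,1}\times R_i)$ is another filling of $R_i$, of mass
at most $2nCr_i^n$. For $\lam\in(0,1)$,
\begin{equation}\label{eq:cone}
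K_{q,i}-h_{q,\lam\#}K_{q,i}=h_{q\#}(\bb{\lam,1}\times R_i)
\quad\text{vanishes in }\B q{\lam r_i/2}.
\end{equation}
Taking $\lam=2r/r_i$ gives $\|K_{q,i}\|(\B qr)\le2^{n+1}nCr^n$ for
$r<r_i/2$. For larger $r$ this follows from the bound on the total mass.

Apply Proposition~\ref{prop:thin} to $K_{q,i}$ and $T_i$ at the point $q$,
with $\eps=1$. After enlarging the constant to cover $1\le r\le r_0$, we get
a $C_2$ such that
\begin{equation}\label{eq:upper}
\|T_i\|(\B qr)\le C_2r^n\quad\text{for all $i$, $q\in\B p{r_i/2}$ and }r\ge1.
\end{equation}
Next let $V_i$ and $W_i$ be minimizing fillings of $S_i-T_i$ and
$K_{p,i}-T_i$. By the same proposition, $\|V_i\|(\B pr)$ and
$\|W_i\|(\B pr)$ are $o(r^{n+1})$, uniformly in $i$.

By compactness we may assume that $T_i,K_{p,i},V_i,W_i$ converge weakly to
locally integral currents $T,S_0,V,W$. Then $T,S_0\in\Zi(X)$, and $S_0$ is
conical by~\eqref{eq:cone}. Moreover $S-T=\d V$ and $S_0-T=\d W$, where $V$
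and $W$ have mass $o(r^{n+1})$ in $\B pr$. Restricting $V$ and $W$ to balls
shows that $S\sim T\sim S_0$.

Finally, let $N$ be a finite set as in~\eqref{eq:packing}. For large $i$,
each $x\in N$ is within $s/4$ of a point $x'\in\spt(T_i)$. The balls
$\B{x'}{s/4}$ are disjoint and lie in $\B q{2r}$, which misses $\spt(R_i)$.
Lemma~\ref{lem:density} and~\eqref{eq:upper} give
$|N|\,\theta(s/4)^n\le C_2(2r)^n$.
\end{proof}

\section{Cycles at infinity}

In this section we identify the blow-downs of cycles in $\Zi(X)$ and prove
Theorem~\ref{intro-tits}.

\subsection{The retraction}
Let $0<r_i\to\infty$, let $\om$ be a non-principal ultrafilter, and let
$p\in X$. The asymptotic cone $X_\om$ consists of the sequences $x=(x_i)$
with $d(p,x_i)=O(r_i)$, modulo distance zero for
$d(x,y):=\lim_\om d(x_i,y_i)/r_i$. The map $v\mapsto(\can_p(r_iv))$ is an
isometric embedding of $\CT X$, which we regard as an inclusion. Neither
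$X_\om$ nor this inclusion depends on $p$.

\begin{lemma}[retraction]\label{lem:retr}
There is a $1$-Lipschitz map $\varrho\colon X_\om\to\CT X$ that preserves
the distance from $o$ and satisfies
\[
\can_p(t\varrho(x))=\lim\nolimits_\om h_{p,t/r_i}(x_i)
\quad\text{for all $x=(x_i)$ and }t\ge0.
\]
\end{lemma}

\begin{proof}
The limit $\xi_x(t)$ on the right exists because $X$ is proper. The
identities $\xi_x(\lam t)=h_{p,\lam}(\xi_x(t))$ and
$d(p,\xi_x(t))=t\,d(o,x)$ hold by continuity, so $\xi_x$ is a $\sigma$-ray
from $p$ of speed $d(o,x)$. Since $h_{p,t/r_i}$ is $(t/r_i)$-Lipschitz,
$d(\xi_x(t),\xi_y(t))\le t\,d(x,y)$. Put $\varrho(x):=[\xi_x]$.
\end{proof}

\subsection{Blow-downs}

\begin{definition}[blow-down]
A \emph{test sequence} is a sequence of tuples $\pi^i\in\cD^n(X)$ such that,
for some constant $c$ and all $i,j$,
\[
\Lip(\pi^i_j)\le c/r_i,\qquad|\pi^i_j(p)|\le c,\qquad
\spt(\pi^i_0)\subset\B p{cr_i}.
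\]
Its limit is the tuple $\pi^\om(x):=\lim_\om\pi^i(x_i)$ of $c$-Lipschitz
functions on $X_\om$. We say that $S\in\bZ_{n,\loc}(X)$ \emph{blows down} to
$\Sig\in\bZ_{n,\loc}(X_\om)$ if $\lim_\om S(\pi^i)=\Sig(\pi^\om)$ for all
test sequences.
\end{definition}

\begin{lemma}[blow-downs]\label{lem:blow}\mbox{}
\begin{enumerate}
\item A cycle $S$ has at most one blow-down $\Sig$ in $X_\om$, and each
point of $\spt(\Sig)$ is represented by a sequence in $\spt(S)$.
\item If $S\sim S'$, then $S(\pi^i)-S'(\pi^i)\to0$ for all test sequences.
\item If $\Sig\in\bZ_{n,\loc}(\CT X)$, then $\can_{p\#}\Sig$ belongs to
$\Zi(X)$, is conical with respect to $p$, and blows down to $\Sig$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On a separable subset of $X_\om$, every $L$-Lipschitz function is a
pointwise limit of functions of the form $\min_{k\le m}(c_k+L\,d(y_k,\cdot))$.
A tuple of such functions, with its first entry multiplied by a Lipschitz
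cut-off function of $d(o,\cdot)$, is the limit of an obvious test sequence.
By the continuity axiom for currents, a current in $X_\om$ that vanishes on
all $\pi^\om$ is therefore zero. This gives uniqueness.

If $x=(x_i)$ has no representative in $\spt(S)$, then for some $s>0$ the
function $\tau^i:=\max\{0,s-d(x_i,\cdot)/r_i\}$ vanishes on $\spt(S)$ for
$\om$-almost all $i$. Multiplying the first entries of test sequences by
$\tau^i$, we find that $\Sig\on\tau^\om=0$. Hence $x\notin\spt(\Sig)$.

(2) In $\B p{cr_i}$, the cycle $S-S'$ agrees with the boundary of a current
of mass $o(r_i^{n+1})$. Apply~\eqref{eq:stokes}.

(3) By Lemma~\ref{lem:tits}, $\Sig$ is dilation invariant. The first two
claims follow from
$\|\can_{p\#}\Sig\|(\B pr)\le\|\Sig\|(\B or)=r^n\|\Sig\|(\B o1)$ and
$h_{p,\lam}\circ\can_p=\can_p\circ\delta_\lam$. Furthermore,
\[
(\can_{p\#}\Sig)(\pi^i)=\Sig(\pi^i\circ\can_p\circ\delta_{r_i}).
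\]
The tuples on the right are $c$-Lipschitz, with first entry supported in
$\B oc$. Along $\om$ they converge to $\pi^\om$ pointwise, hence uniformly
on compact sets. Apply~\eqref{eq:cont} to $\Sig\on\B o{2c}$.
\end{proof}

We come to the main step. We use Gromov's theorem \cite[Section~6]{Gro} that
a sequence of compact metric spaces with uniformly bounded diameters and,
for each $s>0$, uniformly bounded cardinalities of $s$-separated subsets,
embeds isometrically into one compact metric space.

\begin{proposition}[lifting cones]\label{prop:lift}
If $S_0\in\Zi(X)$ is conical with respect to $p$, then
$S_0=\can_{p\#}\Sig$ for some $\Sig\in\bZ_{n,\loc}(\CT X)$.
\end{proposition}

\begin{proof}
Let $T\sim S_0$ satisfy~\eqref{eq:packing}, and choose $r_i$ such that the
currents $E_i:=T\on\B p{r_i}$ satisfy the bounds in~\eqref{eq:radii}.
By~\eqref{eq:packing} and Gromov's theorem, the sets
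$A_i:=\spt(E_i)\cup\{p\}$ with the metrics $d/r_i$ admit isometric embeddings
$e_i$ into a compact space $Y$. After passing to a subsequence,
$e_{i\#}E_i$ converges weakly to some $E'\in\bI_{n,\cs}(Y)$.

Form $X_\om$ with these $r_i$, and let $A\subset X_\om$ be the set of points
represented by sequences $x_i\in A_i$. The map $e(x):=\lim_\om e_i(x_i)$
embeds $A$ isometrically into $Y$, and its image contains $\spt(E')$. Put
$E:=(e^{-1})_\#E'\in\bI_{n,\cs}(X_\om)$. Each point of $\spt(\d E)$ is
represented by points of the sets $\spt(\d E_i)$, so it has distance $1$
from $o$.

For a test sequence $(\pi^i)$, extend the entries of $\pi^i\circ e_i^{-1}$
to $c$-Lipschitz functions on $Y$. By the Arzel\`a--Ascoli theorem, they
converge uniformly along $\om$ to a tuple $\pi'$, and $\pi'\circ e=\pi^\om$
on $A$. Thus by~\eqref{eq:cont},
\begin{equation}\label{eq:E}
\lim\nolimits_\om E_i(\pi^i)=E'(\pi')=E(\pi^\om).
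\end{equation}

The cycle $R:=\d(\varrho_\#E)$ is supported in $\bT X$. Put $\Sig:=C(R)$.
Then $\Sig\on\B o1=\varrho_\#E$ by Lemma~\ref{lem:tits}. Given
$\pi\in\cD^n(X)$, choose $t$ with $\spt(\pi_0)\subset\B pt$. For large $i$
the tuples $\pi^i:=\pi\circ h_{p,t/r_i}$ are defined. They form a test
sequence with $\spt(\pi^i_0)\subset\B p{r_i}$, and
$\pi^\om=\pi\circ\can_p\circ\delta_t\circ\varrho$ by Lemma~\ref{lem:retr}.
Since $S_0$ is conical, Lemma~\ref{lem:blow}(2) gives
\[
S_0(\pi)=S_0(\pi^i)=T(\pi^i)+o(1)=E_i(\pi^i)+o(1).
\]
By~\eqref{eq:E} and the dilation invariance of $\Sig$, it follows that
\[
S_0(\pi)=(\varrho_\#E)(\pi\circ\can_p\circ\delta_t)
=\Sig(\pi\circ\can_p\circ\delta_t)=(\can_{p\#}\Sig)(\pi).\qedhere
\]
\end{proof}

\begin{theorem}[tangent cone at infinity]\label{thm:blow}
For each $S\in\Zi(X)$ there is a cycle $\Sig_S\in\bZ_{n,\loc}(\CT X)$ to
which $S$ blows down for every choice of $(r_i)$ and $\om$. For each $p$,
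the only member of $[S]$ that is conical with respect to $p$ is
$\can_{p\#}\Sig_S$. The map $[S]\mapsto\Sig_S$ is an isomorphism from
$\cZ X$ onto $\bZ_{n,\loc}(\CT X)$.
\end{theorem}

\begin{proof}
Let $S_0\in[S]$ be conical with respect to $p$; such a cycle exists by
Proposition~\ref{prop:repr}. Write $S_0=\can_{p\#}\Sig$. By parts~(2)
and~(3) of Lemma~\ref{lem:blow}, every member of $[S]$ blows down to $\Sig$
in every $X_\om$. By part~(1), $\Sig$ depends only on $[S]$, and not on $p$
or $S_0$. The homomorphism $\Sig\mapsto[\can_{p\#}\Sig]$ is inverse to
$[S]\mapsto\Sig_S$, again by part~(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-tits}]
Parts~(1) and~(2) follow from Theorem~\ref{thm:blow} and
Lemma~\ref{lem:tits}. We turn to~(3), and put $R:=\bT S$.

Let $v\in\spt(R)$ and $S'\in[S]$. By Lemma~\ref{lem:blow}(1) there are
$x_i\in\spt(S')$ with $d(x_i,\can_p(r_iv))=o(r_i)$ along a subsequence, so
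$v\in\Lambda(S')$. Thus $\spt(R)$ lies in both $\Lambda(S)$ and
$\Lambda(S_{p,0})$. Conversely, $\spt(S_{p,0})\subset\can_p(\R_+\spt(R))$
and $\spt(R)$ is compact, so $\Lambda(S_{p,0})\subset\spt(R)$.

Suppose that $S$ is quasi-minimizing and that $x_i\in\spt(S)$ converge to
$v\in\Lambda(S)$. Put $s_i:=d(p,x_i)$. It suffices to show that
$d(x_i,\spt(S_{p,0}))=o(s_i)$. Otherwise there is an $\eta\in(0,\frac12)$
such that $\B{x_i}{2\eta s_i}$ misses $\spt(S_{p,0})$ along a subsequence.
In this ball, $S$ agrees with the boundary of a current of mass
$o(s_i^{n+1})$. Slicing that current at a radius $s\in(\eta s_i,2\eta s_i)$
gives a filling of $\d(S\on\B{x_i}s)$ of mass $o(s_i^n)$. By
quasi-minimality, $\|S\|(\B{x_i}{\eta s_i})=o(s_i^n)$, contrary to
Lemma~\ref{lem:density}.
\end{proof}

\section{Quasi-isometries}

Let $f\colon X\to\bar X$ be as in Theorem~\ref{intro-qi}, with
multiplicative constant $L$. Form $X_\om$ and $\bar X_\om$ with the same
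$(r_i)$ and $\om$. Then $f_\om(x):=(f(x_i))$ defines an $L$-bi-Lipschitz
embedding $X_\om\to\bar X_\om$ that takes vertex to vertex.

We use the following case of \cite[Lemma~2.3 and Theorem~1.6]{LanS}: a
Lipschitz map from a closed doubling subset of $X$ into $\bar X$ has a
Lipschitz extension to $X$. That theorem applies because $\bar X$ is
complete and, by coning, Lipschitz $k$-connected for all $k$.

\begin{proof}[Proof of Theorem~\ref{intro-qi}]
Call $(S,g)$ \emph{admissible} if $S\in\Zi(X)$ and $g\colon X\to\bar X$ is
Lipschitz and at bounded distance from $f$ on $\spt(S)$. Then $g$ is a
quasi-isometric embedding on $\spt(S)$, so $g_\#S$ is defined and belongs to
$\Zi(\bar X)$. We claim that
\begin{equation}\label{eq:natural}
\Sig_{g_\#S}=f_{\om\#}\Sig_S.
\end{equation}
Let $(\pi^i)$ be a test sequence in $\bar X$. For some constant $b$, the
function $\pi^i_0\circ g$ vanishes on $\spt(S)\setminus\B p{br_i}$. Multiply
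the first entry of $\pi^i\circ g$ by a $(1/r_i)$-Lipschitz cut-off function
that equals $1$ on $\B p{br_i}$ and $0$ outside $\B p{(b+1)r_i}$. This gives
a test sequence $(\kappa^i)$ in $X$ with $\kappa^i=\pi^i\circ g$ on
$\spt(S)$. By Lemma~\ref{lem:blow}(1), $\kappa^\om=\pi^\om\circ f_\om$ on
$\spt(\Sig_S)$. Therefore
\[
\lim\nolimits_\om(g_\#S)(\pi^i)=\lim\nolimits_\om S(\kappa^i)
=\Sig_S(\kappa^\om)=(f_{\om\#}\Sig_S)(\pi^\om),
\]
and~\eqref{eq:natural} follows from the uniqueness of blow-downs.

Next, every class in $\cZ X$ is represented by an admissible pair. Take $T$
in the class satisfying~\eqref{eq:packing}, and let $N$ be a maximal
$1$-separated subset of $\spt(T)$. Then $N$ is closed and doubling, and
$f|_N$ is Lipschitz. For any Lipschitz extension $g$ of $f|_N$, the pair
$(T,g)$ is admissible.

By Theorem~\ref{thm:blow} and~\eqref{eq:natural}, the injective homomorphism
$f_{\om\#}$ thus maps $\bZ_{n,\loc}(\CT X)$ into $\bZ_{n,\loc}(\CT\bar X)$.
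Using Lemma~\ref{lem:tits}, define the monomorphism $f_\T$ by
\begin{equation}\label{eq:fT}
C(f_\T(R))=f_{\om\#}C(R).
\end{equation}
Then~\eqref{eq:natural} says that $f_\T(\bT S)=\bT(g_\#S)$ for all
admissible pairs. This property determines $f_\T$, since every $R$ equals
$\bT S$ for some admissible pair. If $f$ has a quasi-inverse $\bar f$, then
$\bar f_\om=f_\om^{-1}$, and so $\bar f_\T=f_\T^{-1}$ by~\eqref{eq:fT}.
\end{proof}

Taking supports in~\eqref{eq:fT} gives the following statement, in which
$\R_+\emptyset$ stands for the vertex. The same map $f_\om$ serves for all
$P$.

\begin{corollary}[mapping limit sets]\label{cor:lim-sets}
Let $R_1,\dots,R_k\in\bZ_{n-1,\cs}(\bT X)$, $P:=\bigcap_j\spt(R_j)$ and
$\bar P:=\bigcap_j\spt(f_\T(R_j))$. Then $f_\om$ restricts to a pointed
$L$-bi-Lipschitz homeomorphism $\R_+P\to\R_+\bar P$. If $f$ is a
quasi-isometry, then $P\mapsto\bar P$ is a well-defined isomorphism between
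the sets of such intersections for $X$ and $\bar X$, ordered by inclusion.
\end{corollary}

\section{Slim simplices}\label{sect:slim}

Proposition~\ref{prop:thin} also yields Theorem~\ref{intro-slim}. Instead of
showing that the facets are quasi-minimizing, as in~\cite{KleL,GolL}, we
evaluate the cycle they form on a single tuple.

\begin{proof}[Proof of Theorem~\ref{intro-slim}]
The letter $c$ denotes various constants depending only on $X,n,L,a$. The
unit cubical grid of $\R^{n+1}$ cuts $\d\Delta$ into a complex of convex
cells. Each cell has diameter at most $c$ and at most $c$ faces, and a ball
of radius $r\ge1$ meets at most $cr^n$ cells.

Define a chain map $\iota$ from the cellular chains to $\bI_{*,\cs}(X)$ by
sending a vertex $y$ to $\bb{f(y)}$ and, inductively, an oriented cell $P$
to a minimizing filling of $\iota(\d P)$. By (CI$_n$) and the remark after
Lemma~\ref{lem:density}, $\iota(P)$ has mass at most $c$ and is supported
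within distance $c$ of $f(P)$. Hence $Z:=\iota(\d\bb\Delta)$ satisfies
$\|Z\|(\B qr)\le cr^n$ for all $q$ and $r\ge1$. Let $V$ be a minimizing
filling of $Z$. Proposition~\ref{prop:thin} with $T=0$ shows that
\begin{equation}\label{eq:slim}
\|V\|(\B qr)\le\eps r^{n+1}\quad\text{for all $q$ and }r\ge r_0(X,n,L,a,\eps).
\end{equation}

Fix a facet $W$, identify its affine hull with $\R^n$, and put
$Z_W:=\iota\bb W$, where $W$ has the boundary orientation. On a maximal
$(2La+1)$-separated subset of $W$, the map $f$ has a $2L$-Lipschitz inverse.
Extend this inverse to a $c$-Lipschitz map $\phi\colon X\to\R^n$. Then
$|\phi(f(y))-y|\le c$ on $W$.

For each cell $P\subset W$, the current $\phi_\#\iota(P)$ is supported in
the closed $c$-neighborhood of $P$. These neighborhoods are convex. Coning
in them inductively gives a chain homotopy from the inclusion to
$\phi_\#\iota$ that is carried by them. Since $\bI_{n+1,\cs}(\R^n)=0$, it
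follows that $\phi_\#Z_W-\bb W$ is supported within distance $c$ of $\d W$.

Let $x\in W$, and let $D$ be the distance from $f(x)$ to the images of the
other facets. Then $d(x,\d W)\ge(D-a)/L$. Put $s:=D/(8L)$ and
\[
\chi(y):=\max\{0,s-|y-x|\},\qquad
\psi:=\min\bigl\{\chi\circ\phi,\ \max\{0,\tfrac D2-d(f(x),\cdot)\}\bigr\}.
\]
Suppose that $D$ is large in terms of $X,n,L,a$. Then $\psi$ vanishes on
$\spt(Z-Z_W)$. If $z\in\spt(Z_W)$ and $\chi(\phi(z))>0$, then
$d(f(x),z)\le Ls+c\le D/4$. Thus $\psi=\chi\circ\phi$ on $\spt(Z_W)$.
Finally, $\spt(\chi)$ lies in $W$ and misses the $c$-neighborhood of $\d W$.
Consequently
\[
|Z(\psi,\phi)|=|(\phi_\#Z_W)(\chi,\id)|=\int_{\R^n}\chi\ \ge\ D^{n+1}/c.
\]
On the other hand, \eqref{eq:stokes} and~\eqref{eq:slim} give
$|Z(\psi,\phi)|\le c\,\|V\|(\B{f(x)}D)\le c\,\eps D^{n+1}$ if $D\ge r_0$.
For $\eps$ small in terms of $X,n,L,a$ these inequalities are incompatible,
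so $D$ is bounded as claimed.
\end{proof}

\end{document}
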